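\documentclass{article}
\usepackage[margin=1in,letterpaper]{geometry}
\usepackage[numbers,sort]{natbib}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Normal}{\mathcal{N}}
\newcommand{\Rstd}{R_{\mathrm{std}}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Error}{Error}

\title{On the optimal number of variables in principal component regression\\ at every sample size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the best number $p$ of population principal components to use in least squares regression with $n$ Gaussian observations in dimension $N\ge n+2$ and an isotropic prior on the coefficients. The answer holds for every $n$, every covariance matrix and every noise level. The risk is strictly decreasing on the whole range $p\ge n+2$. It is minimized at $p=N$ below a unique critical noise level, and at an explicit $p<n$ above it. We then prove that standard principal component regression, which never uses the population covariance, has no larger risk than this ``oracle'' estimator with any $p$, and strictly smaller risk whenever there is noise. Finally, we show that the asymptotic formula for the risk when $p>n$ is accurate as soon as a single effective dimension is large, with no other condition on the eigenvalues. This identifies the critical noise level under polynomial eigenvalue decay.
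\end{abstract}

\section{Introduction}

Principal component regression (PCR) replaces the $N$ covariates of a linear model by $p$ leading principal components, and then applies least squares. The components may be taken from the population covariance matrix (the \emph{oracle} estimator) or from the sample covariance matrix (the \emph{standard} estimator). If $p$ exceeds the sample size $n$, the oracle estimator is the interpolating fit of least norm.

\citet{XH19} studied the oracle estimator when $p,n,N$ grow proportionally and the eigenvalues have a limiting distribution after rescaling. They computed the limiting risk, and proved that without noise the choice $p=N$ is better than the best choice with $p<n$. They left open a full characterization, in terms of the noise and the eigenvalues, of the side of $n$ on which the best $p$ lies. They also asked what happens for the standard estimator. We answer both questions in their model, without passing to a limit.

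\paragraph{Our data model.}
Fix $n\ge2$, $N\ge n+2$, $\sigma\ge0$, and $\Sigma=\diag(\lambda_1,\dots,\lambda_N)$ with $\lambda_1\ge\dots\ge\lambda_N>0$. The rows of $X\in\R^{n\times N}$ are i.i.d.\ $\Normal(0,\Sigma)$, and
\[
 y=X\theta+w,\qquad w\sim\Normal(0,\sigma^2I),\qquad \E[\theta]=0,\qquad \E[\theta\theta^\top]=I,
\]
with $X,w,\theta$ independent. The prediction error of an estimate $\hat\theta$ is $\Error:=\sigma^2+\|\Sigma^{1/2}(\hat\theta-\theta)\|^2$.

Let $P=\{1,\dots,p\}$, and use the subscript $P$ to restrict to these variables. The oracle estimator is $\hat\theta_P=X_P^+y$, $\hat\theta_{P^c}=0$. Its risk given the design, and its risk, are
\[
 \hat R(p):=\E_{w,\theta}[\Error],\qquad R(p):=\E[\hat R(p)].
\]
The $j$th column of $X$ is $\sqrt{\lambda_j}\,z_j$ with $z_j\sim\Normal(0,I_n)$. Put $\Pi_p:=X_P^+X_P$ and $H_p:=(X_P^+)^\top\Sigma_PX_P^+$. Since $\theta_P-\hat\theta_P=(I-\Pi_p)\theta_P-X_P^+(X_{P^c}\theta_{P^c}+w)$, we have
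\begin{align}
 \hat R(p)&=\tr\big(\Sigma_P(I-\Pi_p)\big)+\sigma^2(1+\tr H_p)+\sum_{j>p}\lambda_j(1+z_j^\top H_pz_j),\label{eq:cond}\\
 R(p)&=B_p+(\sigma^2+T_p)(1+V_p),\label{eq:risk}
\end{align}
where
\[
 B_p:=\E\tr\big(\Sigma_P(I-\Pi_p)\big),\qquad V_p:=\E\tr H_p,\qquad T_p:=\sum_{j>p}\lambda_j .
\]

\paragraph{Our results.}
In Section~\ref{sec:oracle}, we prove that $R(n+2)>R(n+3)>\dots>R(N)$ for all values of the parameters. Only two values of $p$ can therefore compete, and a unique critical noise level decides between them.

In Section~\ref{sec:standard}, we show that the standard estimator that keeps the singular values of $X$ larger than $\sigma$ has risk at most $\min_pR(p)$. There is no constant factor or error term in this inequality, and the ratio of the two risks can be as small as $O(n^{-1/2})$.

In Section~\ref{sec:formula}, we prove the risk formula of \citet{XH19} for $p>n$ with a relative error bound that depends on one effective dimension only. The ratio $p/n$ and the eigenvalues are arbitrary. For $\lambda_j=j^{-\kappa}$ and proportional $n,N$, we deduce that the critical noise variance is asymptotic to $c\,n^{1-\kappa}$ with an explicit $c$. This includes the borderline exponent $\kappa=1$, at which \citet{XH19} do not compare the two regimes in the presence of noise.

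\paragraph{Related works.}
The risk for $p<n$ is classical \citep{BF83}, and exact formulas for $p>n$ are known when $\Sigma=I$ \citep{BHX20}. The result closest to Theorem~\ref{thm:shape} is due to \citet{WX20}. They prove that the \emph{limiting} risk decreases for $p>n$, in the proportional regime, when the eigenvalues are bounded away from $0$ and $\infty$ and have a continuous limiting density. They also allow certain anisotropic priors, which we do not. The dependence of the limiting formula on individual eigenvalues is analyzed in \citep{LTJ26}. At a fixed sample size, adding a variable can move the risk in either direction, depending on its distribution \citep{CMBK21}.

For the standard estimator, \citet{GR24} obtain exact proportional asymptotics. \citet{HW23} give upper bounds that match those for the oracle up to constant factors, under an effective rank condition. \citet{HHV22} observe in experiments that the standard estimator can outperform the oracle. \citet{KFBLW26} prove that it dominates, up to constant factors, every monotone spectral filter of the sample covariance; the oracle estimator is not such a filter. Components estimated from a separate unlabeled sample are studied in \citep{NDSMS26}. We know of no earlier exact inequality between the two estimators.

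The formula in Section~\ref{sec:formula} is well known \citep{DW18,HMRT22,XH19}. \citet{CM24} establish it with multiplicative errors beyond the proportional regime. They treat non-Gaussian designs and fixed $\theta$, and their hypotheses and error terms involve several further spectral quantities. Our contribution is to remove those for Gaussian designs and isotropic priors. The quantity $B_p$ is also the mean squared error of the randomized SVD \citep{HMT11,DLLM20,EW26}. Our proof compares it with a ratio of elementary symmetric polynomials, of the kind that arises in volume sampling \citep{DRVW06}. The device of leaving out one variable at a time is standard; see, e.g., \citep{BLLT20}.

\paragraph{Notation and standard facts.}
All constants in $O(\cdot)$ are absolute unless we say otherwise. We use the following facts about an $n\times q$ standard Gaussian matrix $Z$ with $q\ge n$ \citep{Mui82}. The matrices $ZZ^\top$ and $(ZZ^\top)^{-1/2}Z$ are independent. If $q\ge n+2$, then $\E(ZZ^\top)^{-1}=I/(q-n-1)$. If $q\in\{n,n+1\}$, then $\E\tr(ZZ^\top)^{-1}=\infty$.

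\section{Analysis of the oracle estimator}\label{sec:oracle}

\subsection{Main results}

The first theorem describes the entire risk curve. Part (i) is classical and is included for completeness. Define
\[
 p^*:=\#\{1\le p\le n-2:\ (n-1-p)\lambda_p-T_p>\sigma^2\}.
\]

\begin{theorem}\label{thm:shape}
The following hold for all $n$, $N$, $\Sigma$ and $\sigma$.
\begin{itemize}
\item[(i)] For $0\le p\le n-2$,
\begin{equation}\label{eq:under}
 R(p)=(\sigma^2+T_p)\,\frac{n-1}{n-1-p}.
\end{equation}
This is strictly decreasing on $[0,p^*]$ and non-decreasing on $[p^*,n-2]$. For $|p-n|\le1$, we have $R(p)=\infty$.
\item[(ii)] For $n+2\le p<N$, we have $V_{p+1}<V_p<\infty$ and $R(p+1)<R(p)<\infty$.
\end{itemize}
\end{theorem}

The next theorem locates the minimum. Let $a_p:=p/(n-1)$, and define
\begin{equation}\label{eq:crit}
 \sigma_c^2:=\min\left\{\frac{T_p-(1-a_p)B_N}{(1-a_p)(1+V_N)-1}\ :\ 0\le p\le n-2,\ \ (1-a_p)(1+V_N)>1\right\}.
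\end{equation}
This number depends only on $n$ and $\Sigma$.

\begin{theorem}\label{thm:threshold}
For all $n$, $N$ and $\Sigma$, we have $0<\sigma_c^2<\infty$.
\begin{itemize}
\item[(i)] If $\sigma^2<\sigma_c^2$, then $p=N$ is the unique minimizer of $R$.
\item[(ii)] If $\sigma^2>\sigma_c^2$, then $p^*$ minimizes $R$, and $R(p)>R(p^*)$ for all $p\ge n-1$.
\item[(iii)] If $\sigma^2=\sigma_c^2$, then both $p^*$ and $N$ minimize $R$.
\end{itemize}
\end{theorem}

For example, $\Sigma=I$ gives $B_N=N-n$ and $V_N=n/(N-n-1)$, and hence $\sigma_c^2=N-n-1$. For general $\Sigma$, Section~\ref{sec:formula} gives explicit approximations of $B_N$ and $V_N$.

\subsection{Proof of Theorem~\ref{thm:shape}}

Let $Z_P:=X_P\Sigma_P^{-1/2}$. For $p\le n$ we have $B_p=0$ and $\tr H_p=\tr(Z_P^\top Z_P)^{-1}$. For $p>n$, the trace of $H_p$ lies between $\lambda_p/\lambda_1$ and $\lambda_1/\lambda_p$ times $\tr(Z_PZ_P^\top)^{-1}$. This gives \eqref{eq:under}, and shows that $R(p)=\infty$ exactly when $|p-n|\le1$.

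By \eqref{eq:under}, $R(p)<R(p-1)$ if and only if $(n-1-p)\lambda_p-T_p>\sigma^2$. The left side drops by $(n-1-p)(\lambda_p-\lambda_{p+1})\ge0$ when $p$ increases by one. This proves (i).

For (ii), we first express $B_p$ and $V_p$ through a test point $x_0=\Sigma^{1/2}\xi$, with $\xi\sim\Normal(0,I_N)$ independent of $X$. For $p>n$, let
\begin{equation}\label{eq:bc}
 b:=\min_{c\in\R^n}\|(x_0)_P-X_P^\top c\|^2,
\end{equation}
and let $c=(X_P^+)^\top(x_0)_P$ be the minimizer. Given $X$, the mean of $b$ is $\tr(\Sigma_P(I-\Pi_p))$, and $c\sim\Normal(0,H_p)$. Thus $B_p=\E b$ and $V_p=\E\|c\|^2$.

If further variables $j\in J$ are appended, the same $c$ can be used in the enlarged problem. Its minimum $b^+$ therefore satisfies
\begin{equation}\label{eq:append}
 b^+\le b+\sum_{j\in J}\lambda_j(\xi_j-z_j^\top c)^2 .
\end{equation}
Given $c$, the variables $\xi_j-z_j^\top c$ are i.i.d.\ $\Normal(0,1+\|c\|^2)$. For $J=\{j\}$ the inequality is almost surely strict, since the gradient of the enlarged objective at $c$ is $-2\lambda_j(\xi_j-z_j^\top c)z_j\ne0$. Hence $B_{p+1}<B_p+\lambda_{p+1}(1+V_p)$, and \eqref{eq:risk} gives
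\[
 R(p+1)-R(p)<(\sigma^2+T_{p+1})(V_{p+1}-V_p).
\]
The following lemma, which is the main step, completes the proof.

\begin{lemma}\label{lem:variance}
Let $p\ge n+2$, and let $\lambda_1,\dots,\lambda_{p+1}$ be positive numbers with $\lambda_{p+1}\le2\min_{j\le p}\lambda_j$. Then $V_{p+1}<V_p$.
\end{lemma}

The proof is in Appendix~\ref{app:variance}. It averages out the Wishart factor of the design, and then averages over the signs of the new column in a suitable basis. After these two steps, the inequality holds term by term. \qed

\begin{remark}
The constant $2$ in Lemma~\ref{lem:variance} cannot be increased (see the end of Appendix~\ref{app:variance}). So some condition on the order of the variables is needed.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:threshold}}

By Theorem~\ref{thm:shape}, we need only compare $R(N)$ with the $R(p)$ for $p\le n-2$. By \eqref{eq:risk} and \eqref{eq:under},
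\begin{equation}\label{eq:diff}
 (1-a_p)\big(R(p)-R(N)\big)=\big[T_p-(1-a_p)B_N\big]-\sigma^2\big[(1-a_p)(1+V_N)-1\big].
\end{equation}
We claim that the first bracket is positive, that is, $R(p)>R(N)$ when $\sigma=0$. Write the estimator with $p$ variables as $Ay$. Since $(\Pi_N-AX)(I-\Pi_N)=0$, we have for $\sigma=0$
\[
 \hat R(p)=\|\Sigma^{1/2}(I-AX)\|_F^2=\hat R(N)+\|\Sigma^{1/2}(\Pi_N-AX)\|_F^2 .
\]
The last term is positive, because $AX$ has rank at most $p$ and $\Pi_N$ has rank $n$. This proves the claim.

If the second bracket in \eqref{eq:diff} is not positive, then $R(p)>R(N)$ for all $\sigma$. Otherwise $R(p)-R(N)$ changes sign once, when $\sigma^2$ equals the ratio in \eqref{eq:crit}. The latter case occurs for $p=0$, since $V_N>0$. All the assertions follow. \qed

\section{Analysis of the standard estimator}\label{sec:standard}

\subsection{Main results}

Let $S:=X^\top X$ have eigenvalues $\ell_1\ge\dots\ge\ell_N$ and orthonormal eigenvectors $v_1,\dots,v_N$. The standard estimator with $k\le n$ components is $\sum_{i\le k}\ell_i^{-1}v_iv_i^\top X^\top y$. Its risk given $X$ is
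\[
 \sigma^2+\sum_{i\le k}\frac{\sigma^2}{\ell_i}\,v_i^\top\Sigma v_i+\sum_{i>k}v_i^\top\Sigma v_i .
\]
Whatever $\Sigma$ is, this is minimized by $\hat k:=\#\{i:\ell_i>\sigma^2\}$. In particular, the interpolating choice $k=n$ is optimal exactly when $\sigma^2\le\ell_n$. The risk of the estimator with $\hat k$ components is
\begin{equation}\label{eq:std}
 \Rstd:=\sigma^2+\E\tr\big(\Sigma f(S)\big),\qquad f(\ell):=\min\{1,\sigma^2/\ell\},\quad f(0):=1 .
\end{equation}

\begin{theorem}\label{thm:standard}
For all $n$, $N$, $\Sigma$ and $\sigma$, and all $0\le p\le N$,
\[
 \Rstd\le R(p).
\]
Equality holds only when $\sigma=0$ and $p=N$.
\end{theorem}

Thus the standard estimator, tuned with $\sigma$ alone, is at least as good as the oracle estimator tuned with both $\sigma$ and $\Sigma$.

\begin{remark}
The gap can be large. Let $\Sigma=I$, $N=n+2$ and $\sigma=1$. Then $R(p)\ge n+3$ for all $p$. Since $f$ is non-increasing, deleting $k$ rows of $X$ cannot decrease $\tr f(S)$. Hence $\Rstd\le1+(k+2)+(n-k)/(k+1)$, and a suitable $k$ gives $\Rstd\le2\sqrt{n+1}+2$.
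\end{remark}

\begin{remark}\label{rem:unlabeled}
For $p\le n-2$, the theorem also covers components that are estimated from unlabeled data. Let $W\in\R^{N\times p}$ have rank $p$ and be independent of $(X,w,\theta)$, and let $Q$ be the projection onto the range of $\Sigma^{1/2}W$. Given $W$, least squares on $XW$ has the risk \eqref{eq:under} with $\tr(\Sigma(I-Q))$ in place of $T_p$. By Ky Fan's inequality, this is at least $R(p)$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:standard}}

The proof removes one variable and one observation at a time. It rests on a deterministic inequality.

\begin{lemma}\label{lem:step}
Let $S'$ be a positive semi-definite matrix, $x$ a vector of the same dimension, and $m>0$. Put $u:=(\sqrt m,x)$ and $S:=uu^\top+\diag(0,S')$. Then
\[
 m\,f(S)_{11}\le\sigma^2+x^\top f(S')x .
\]
\end{lemma}

\begin{proof}
The case $\sigma=0$ follows by letting $\sigma\downarrow0$. For $\sigma>0$ the function $f$ is continuous, so we may assume that $S'$ is invertible. Write $S=LL^\top$, where
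\[
 L:=\begin{pmatrix}\sqrt m&0\\ x&S'^{1/2}\end{pmatrix}.
\]
The first column of $L^{-1}$ is $\zeta/\sqrt m$, where $\zeta:=(1,-S'^{-1/2}x)$. Moreover,
\[
 A:=L^{-1}L^{-\top}=A_0+\zeta\zeta^\top/m,\qquad A_0:=\diag(0,S'^{-1}).
\]
Let $g(t):=\min\{1/t,\sigma^2\}$, with $g(0):=\sigma^2$. Then $f(\ell)=\ell^{-1}g(\ell^{-1})$ for $\ell>0$, so $f(S)=L^{-\top}g(A)L^{-1}$ and
\[
 m\,f(S)_{11}=\zeta^\top g(A)\zeta .
\]
Let $(\alpha_i,\phi_i)$ and $(\beta_k,\psi_k)$ be the eigenpairs of $A$ and $A_0$. Since $g$ is non-increasing,
\[
 \frac1m\zeta^\top\big(g(A)-g(A_0)\big)\zeta=\tr\big[(g(A)-g(A_0))(A-A_0)\big]
 =\sum_{i,k}\big(g(\alpha_i)-g(\beta_k)\big)(\alpha_i-\beta_k)(\phi_i^\top\psi_k)^2\le0 .
\]
Finally, $\zeta^\top g(A_0)\zeta=\sigma^2+x^\top f(S')x$.
\end{proof}

We write $\Rstd(n,\Sigma)$ for the quantity \eqref{eq:std}, now with no restriction on the dimension.

\begin{proposition}\label{prop:subset}
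Let $J$ be a proper subset of the variables, with $|J|=p\le n-2$, and let $T:=\sum_{j\notin J}\lambda_j$. Then
\[
 \Rstd(n,\Sigma)<(\sigma^2+T)\,\frac{n-1}{n-1-p}.
\]
\end{proposition}

\begin{proof}
We always have $f(S)_{jj}\le1$. Equality forces $S_{jj}\le\sigma^2$, which fails with positive probability. Hence $\E f(S)_{jj}<1$ for every $j$. This proves the case $p=0$, and we continue by induction on $p$.

Let $p\ge1$, so that $n\ge3$, and fix $j\in J$. Multiply $X$ on the left by an orthogonal matrix, depending only on $z_j$, that maps $z_j$ to a positive multiple of the first basis vector. This does not change $S$. With column $j$ listed first, the result is
\begin{equation}\label{eq:rotate}
 \begin{pmatrix}\sqrt{\lambda_j}\,\|z_j\|&x^\top\\0&X'\end{pmatrix}.
\end{equation}
Here $x$ and the $n-1$ rows of $X'$ are i.i.d.\ $\Normal(0,\Sigma_{-j})$ and independent of $z_j$, where $\Sigma_{-j}$ omits variable $j$. Lemma~\ref{lem:step} gives
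\[
 \lambda_jf(S)_{jj}\le\frac{\sigma^2+x^\top f(X'^\top X')x}{\|z_j\|^2}.
\]
Take expectations, and apply the induction hypothesis to the set $J\setminus\{j\}$:
\[
 \lambda_j\E f(S)_{jj}\le\frac{\Rstd(n-1,\Sigma_{-j})}{n-2}<\frac{\sigma^2+T}{n-1-p}.
\]
Summing over $j\in J$, and using $f(S)_{jj}\le1$ for $j\notin J$, we obtain $\Rstd(n,\Sigma)<\sigma^2+T+p(\sigma^2+T)/(n-1-p)$.
\end{proof}

Proposition~\ref{prop:subset} and \eqref{eq:under} prove the theorem for $p\le n-2$. The oracle estimator with $p=N$ is the standard estimator with $k=n$, so $\Rstd\le R(N)$. This is strict for $\sigma>0$, because $\ell_n<\sigma^2$ with positive probability. Theorem~\ref{thm:shape} gives $R(N)<R(p)$ for all the remaining $p$. \qed

\section{Analysis under general and polynomial eigenvalue decay}\label{sec:formula}

\subsection{Main results}

For $p>n$, define $s_p>0$, the effective dimension $D_p$, and the approximate risk $\bar R(p)$ by
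\[
 \sum_{j\le p}\frac{\lambda_j}{\lambda_j+s_p}=n,\qquad
 D_p:=\sum_{j\le p}\frac{\lambda_js_p}{(\lambda_j+s_p)^2},\qquad
 \bar R(p):=ns_p+(\sigma^2+T_p)\frac{n}{D_p}.
\]

\begin{theorem}\label{thm:formula}
There are absolute constants $C$ and $D_0$ such that, whenever $p>n$ and $D_p\ge D_0$,
\[
 \left|\frac{B_p}{ns_p}-1\right|\le\frac{C}{D_p},\qquad
 \left|\frac{1+V_p}{n/D_p}-1\right|\le\frac{C}{D_p^{1/2}},
\]
and
\[
 \left|\frac{R(p)}{\bar R(p)}-1\right|\le\frac{C}{D_p^{1/2}},\qquad
 \E\left|\frac{\hat R(p)}{\bar R(p)}-1\right|\le\frac{C}{D_p^{1/4}}.
\]
\end{theorem}

If $\lambda_j=j^{-\kappa}$ and $p,n,N$ grow proportionally with $\lim p/n>1$, then $D_p$ is of order $n$. The last bound then recovers the convergence in probability in \citep[Theorem 2]{XH19}, with a rate and uniformly in $\sigma$.

A large $D_p$ is needed in general. If $\Sigma=I$ and $n+2\le p\le2n$, the relative error in $1+V_p$ is $n/(p(p-n-1))\ge1/(4D_p)$.

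We now evaluate the critical noise level. Given $\kappa>0$ and $\gamma\in(1,\infty]$, with $\kappa>1$ if $\gamma=\infty$, define $\bar s>0$, $d\in(0,1)$ and $\tau$ by
\[
 \int_0^\gamma\frac{\mathrm{d}t}{1+\bar st^\kappa}=1,\qquad
 d:=\int_0^\gamma\frac{\bar st^\kappa}{(1+\bar st^\kappa)^2}\dd t,\qquad
 \tau(a):=\int_a^\gamma t^{-\kappa}\dd t .
\]

\begin{corollary}\label{cor:power}
Let $\lambda_j=j^{-\kappa}$, $n\to\infty$ and $N/n\to\gamma$, with $\kappa$ and $\gamma$ as above. Then
\[
 n^{\kappa-1}\sigma_c^2\ \to\ c(\kappa,\gamma):=\min_{0\le a<1-d}\ \frac{d\,\big(\tau(a)-(1-a)\bar s\big)}{1-a-d}\ \in(0,\infty).
\]
\end{corollary}

For $\kappa=1$ and $n/N\to0.3$, the setting of one panel of Figure~1 in \citep{XH19}, the critical noise variance tends to $c(1,10/3)\approx2.84$. For $\kappa=2$ and $N/n\to\infty$, we have $\bar s=\pi^2/4$ and $d=1/2$, and the minimization gives
\[
 n\sigma_c^2\ \to\ 4+\sqrt{16-\pi^2}-\pi^2/4\approx4.01 .
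\]

\subsection{Proof sketch for Theorem~\ref{thm:formula}}

The full proof is in Appendix~\ref{app:formula}. Regard the distance $b$ in \eqref{eq:bc} as a function of the sample size. The decomposition \eqref{eq:rotate} and Jensen's inequality bound $\E b$ by a ratio of elementary symmetric polynomials of the eigenvalues. A duality between $\Sigma_P$ and $\Sigma_P^{-1}$ turns this into a bound on $\E b^{-1}$. The two bounds match up to a factor $1+O(1/D_p)$, so $b$ concentrates.

The lower bound on $V_p$ comes from \eqref{eq:append}. For the upper bound, we control $V_p$ by the increments of $\E b$ and $\E b^{-1}$ in the sample size. Since $\E b$ is convex in the sample size, these increments can be bounded by averages over about $\sqrt{D_p}$ steps, which are known accurately.

\subsection{Proof of Corollary~\ref{cor:power}}

Comparing sums with integrals gives $n^\kappa s_N\to\bar s$ and $D_N/n\to d$. It also gives $n^{\kappa-1}T_p\to\tau(a)\in(0,\infty]$ whenever $p/n\to a\in[0,1]$. Let $\sigma^2=vn^{1-\kappa}$ for a fixed $v\ge0$. By Theorem~\ref{thm:formula} and \eqref{eq:under},
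\[
 n^{\kappa-1}R(N)\to\bar s+\frac vd,\qquad
 n^{\kappa-1}\min_{p\le n-2}R(p)\to\min_{0\le a<1}\frac{v+\tau(a)}{1-a}.
\]
For the second limit, take $p/n\to a$ to get the upper bound, and pass to a subsequence on which $p^*/n$ converges to get the lower bound. The minimum is attained, because the function is continuous with values in $(0,\infty]$ and diverges as $a\to1$.

The inequality $\bar s+v/d<(v+\tau(a))/(1-a)$ is equivalent to
\[
 v\,(1-a-d)/d<\tau(a)-(1-a)\bar s .
\]
The right side is positive for all $a\in[0,1]$, since
\[
 \bar s=\int_0^\gamma\frac{\bar s}{1+\bar st^\kappa}\dd t<\int_0^\gamma\min\{\bar s,t^{-\kappa}\}\dd t\le a\bar s+\tau(a).
\]
Hence $0<c(\kappa,\gamma)<\infty$. For large $n$, the choice $p=N$ is strictly better than all $p\le n-2$ if $v<c(\kappa,\gamma)$, and strictly worse than one of them if $v>c(\kappa,\gamma)$. Now apply Theorem~\ref{thm:threshold}. \qed

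\section{Discussion}

In this model, the oracle estimator should use either $p^*$ variables or all of them, and a single noise threshold decides which. Neither choice improves on thresholding the singular values of the design at $\sigma$.

Several questions are not settled here. Our risk comparisons use the Gaussian design and the isotropic prior. The monotonicity of $V_p$ does not involve the prior, but we have not proved a finite-sample version of the monotonicity of the risk for the anisotropic priors of \citet{WX20}. Remark~\ref{rem:unlabeled} does not cover estimated components with $p>n$. Finally, we expect the relative error for $1+V_p$ in Theorem~\ref{thm:formula} to be $O(1/D_p)$, as it is when $\Sigma=I$, but we prove only $O(D_p^{-1/2})$.

\appendix

\section{Proof of Lemma~\ref{lem:variance}}\label{app:variance}

Treat $\lambda:=\lambda_{p+1}\ge0$ as a parameter. Let $Z:=[z_1|\cdots|z_{p+1}]$, $\Lambda:=\diag(\lambda_1,\dots,\lambda_p,\lambda)$, and $G_k:=Z\Lambda^kZ^\top$ for $k=0,1,2$, where $\Lambda^0=I$. Define
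\[
 V(\lambda):=\E\tr(G_1^{-1}G_2G_1^{-1}).
\]
Then $V(\lambda_{p+1})=V_{p+1}$ and $V(0)=V_p$.

\paragraph{Averaging over the Wishart factor.}
Write $G_k=G_0^{1/2}M_kG_0^{1/2}$. The matrices $M_k$ are functions of $G_0^{-1/2}Z$, so they are independent of $G_0$. We have $\tr(G_1^{-1}G_2G_1^{-1})=\tr(G_0^{-1}M_1^{-1}M_2M_1^{-1})$ and $\E G_0^{-1}=I/(p-n)$. Therefore
\begin{equation}\label{eq:F}
 (p-n)V(\lambda)=\E F(\lambda),\qquad F(\lambda):=\tr(M_1^{-1}M_2M_1^{-1})=\tr(G_0G_1^{-1}G_2G_1^{-1}).
\end{equation}
The last expression does not change if each $G_k$ is replaced by $CG_kC^\top$ for one invertible matrix $C$.

\paragraph{Choice of basis.}
Let $W:=Z_PZ_P^\top$ and $U:=W^{-1/2}Z_P$, so that $UU^\top=I$. Choose an orthogonal matrix $O$, depending only on $U$, such that $M:=OU\Sigma_PU^\top O^\top$ is diagonal. Its diagonal entries are at least $\min_{j\le p}\lambda_j$. Also,
\[
 OU\Sigma_P^2U^\top O^\top=M^2+E,\qquad E:=OU\Sigma_P(I-U^\top U)\Sigma_PU^\top O^\top\succeq0 .
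\]
Take $C:=OW^{-1/2}$ and $u:=Cz_{p+1}$. Then
\[
 F(\lambda)=\tr\big[K\,(M^2+E+\lambda^2uu^\top)\big],\qquad
 K:=(M+\lambda uu^\top)^{-1}(I+uu^\top)(M+\lambda uu^\top)^{-1}.
\]
The vector $W^{-1/2}z_{p+1}$ is rotation invariant and independent of $U$. So, given $(M,E)$, the law of $u$ is invariant under sign changes of its coordinates.

\paragraph{Averaging over signs.}
Put $A:=M^{-1}=\diag(\alpha_1,\dots,\alpha_n)$, and let
\[
 q_k:=u^\top A^ku,\qquad r:=\frac1{1+\lambda q_1},\qquad t:=\lambda r,\qquad
 \psi:=r^2+t^2q_2=\frac{1+\lambda^2q_2}{(1+\lambda q_1)^2}.
\]
These numbers are unchanged by sign changes of the coordinates of $u$, and $r=1-tq_1$. By the Sherman--Morrison formula, $(M+\lambda uu^\top)^{-1}=A-tAuu^\top A$, and this matrix maps $u$ to $rAu$. Hence
\[
 K=A^2-t\,(A^2uu^\top A+Auu^\top A^2)+\psi\,Auu^\top A,\qquad \lambda^2u^\top Ku=t^2(q_2+q_1^2).
\]
The off-diagonal entries of $K$ average to zero over the signs, and $K_{ii}=\alpha_i^2\big(1+u_i^2(\psi-2t\alpha_i)\big)$. Moreover,
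\[
 \tr(KM^2)+\lambda^2u^\top Ku=n+\psi\|u\|^2-2tq_1+t^2q_1^2+t^2q_2=n-1+(1+\|u\|^2)\psi .
\]
At $\lambda=0$ we have $\psi=1$ and $t=0$. Subtracting this case in \eqref{eq:F}, we obtain
\begin{equation}\label{eq:Vdiff}
 (p-n)\big(V(\lambda)-V(0)\big)=\E\Big[(1+\|u\|^2)(\psi-1)+\sum_{i=1}^nE_{ii}\,\alpha_i^2u_i^2\,(\psi-1-2t\alpha_i)\Big].
\end{equation}
If $0<\lambda\le2\min_{j\le p}\lambda_j$, then $\lambda\alpha_i\le2$ for all $i$. So $1+\lambda^2q_2\le1+2\lambda q_1<(1+\lambda q_1)^2$ almost surely, that is, $\psi<1$. Since $E_{ii}\ge0$, the right side of \eqref{eq:Vdiff} is negative. \qed

\paragraph{Sharpness of the constant.}
Let $\lambda_1=\dots=\lambda_p=1$, so that $M=I$ and $E=0$. Fix $n$ and $\lambda>2$, and let $p\to\infty$. The integrand in \eqref{eq:Vdiff} is $\lambda(\lambda-2)\|u\|^2+O(\|u\|^4)$, while $\E\|u\|^2=n/(p-n-1)$ and $\E\|u\|^4=O(p^{-2})$, with constants depending on $n$ and $\lambda$. So $V_{p+1}>V_p$ for all large $p$.

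\section{Proof of Theorem~\ref{thm:formula}}\label{app:formula}

Fix a positive vector $\lambda=(\lambda_1,\dots,\lambda_p)$, in any order, and let $x_1,x_2,\dots$ be i.i.d.\ $\Normal(0,\Lambda)$ with $\Lambda=\diag(\lambda)$. For $0\le k<p$, let $b_k$ be the squared distance from $x_{k+1}$ to the span of $x_1,\dots,x_k$, and put
\[
 \mu_k:=\E b_k,\qquad \eta_k:=\E b_k^{-1}.
\]
Thus $b_n$ has the law of $b$ in \eqref{eq:bc}, and $B_p=\mu_n$. For real $k\in(0,p)$, define $s(k)>0$ by $\sum_j\lambda_j/(\lambda_j+s(k))=k$. A star denotes the same quantity for the vector $(1/\lambda_1,\dots,1/\lambda_p)$. Note that $s^*(p-k)=1/s(k)$. We write $e_i(\lambda)$ for the $i$th elementary symmetric polynomial, and $\lambda_{-j}$ for $\lambda$ with entry $j$ removed.

\subsection{Supporting lemmas}

\begin{lemma}\label{lem:sym}
For $2\le k<p$, we have $\mu_k\le(k-1)\,e_{k-1}(\lambda)/e_{k-2}(\lambda)$.
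\end{lemma}

\begin{proof}
For $k=2$ this says $\mu_2\le\tr\Lambda$, which is clear. Let $k\ge3$. Let $X$ have rows $x_1,\dots,x_k$, and let $\Pi$ be the projection onto its row space. Then $\mu_k=\sum_j\lambda_j\E(I-\Pi)_{jj}$, and
\[
 1/(I-\Pi)_{jj}=\min\{\|v\|^2:Xv=0,\ v_j=1\}.
\]
Bring $X$ to the form \eqref{eq:rotate}, and let $b'$ be the squared distance from $x$ to the row space of $X'$. The minimum then equals $1+\lambda_j\|z_j\|^2/b'$. Therefore
\[
 \lambda_j(I-\Pi)_{jj}=h_j\big(b'/\|z_j\|^2\big),\qquad h_j(v):=\frac{\lambda_jv}{\lambda_j+v}.
\]
By independence and induction on $k$,
\[
 \E\frac{b'}{\|z_j\|^2}=\frac{\mu_{k-1}(\lambda_{-j})}{k-2}\le\frac{e_{k-2}(\lambda_{-j})}{e_{k-3}(\lambda_{-j})}.
\]
The function $h_j$ is increasing and concave, so Jensen's inequality gives
\[
 \mu_k\le\sum_j\frac{\lambda_je_{k-2}(\lambda_{-j})}{e_{k-2}(\lambda_{-j})+\lambda_je_{k-3}(\lambda_{-j})}
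 =\sum_j\frac{\lambda_je_{k-2}(\lambda_{-j})}{e_{k-2}(\lambda)}=\frac{(k-1)e_{k-1}(\lambda)}{e_{k-2}(\lambda)}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:dual}
For $0\le k\le p-3$, we have $\eta_k=\mu^*_{p-k-1}\big/\big((k+1)(p-k-2)\big)$.
\end{lemma}

\begin{proof}
Apply the Gram--Schmidt process to $\Lambda^{-1/2}x_1,\dots,\Lambda^{-1/2}x_p$. The resulting orthogonal matrix $O$ is Haar distributed and independent of the triangular factor, whose $(k+1)$st squared diagonal entry is a $\chi^2_{p-k}$ variable. Since $b_k$ is a ratio of consecutive Gram determinants, $b_k=\chi^2_{p-k}\,\nu_k$. Here $\nu_k$ is the ratio of the leading principal minors of $O^\top\Lambda O$ of orders $k+1$ and $k$.

By Jacobi's complementary minor identity, $1/\nu_k$ is the ratio of the trailing principal minors of $O^\top\Lambda^{-1}O$ of orders $p-k$ and $p-k-1$. So $1/\nu_k$ has the law of $\nu^*_{p-k-1}$. Thus $\eta_k=\E[1/\nu_k]/(p-k-2)$ and $\mu^*_{p-k-1}=(k+1)\E[1/\nu_k]$.
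\end{proof}

\begin{lemma}\label{lem:sandwich}
For $3\le k\le p-4$,
\[
 (k+1)\,s(k+3)\le1/\eta_k\le\mu_k\le(k-1)\,s(k-2).
\]
\end{lemma}

\begin{proof}
We use a theorem of \citet{Dar64}: if a sum of independent Bernoulli variables has an integer mean, then that integer is a most likely value. Take success probabilities $\lambda_j/(\lambda_j+v)$ with $v=s(k-2)$. The mean is $k-2$, and the probability of $i$ successes is proportional to $e_i(\lambda)v^{-i}$. So $e_{k-1}(\lambda)/e_{k-2}(\lambda)\le s(k-2)$, and Lemma~\ref{lem:sym} gives the last inequality for all $3\le k<p$. The middle inequality is Jensen's. The first follows from Lemma~\ref{lem:dual} and $\mu^*_{p-k-1}\le(p-k-2)\,s^*(p-k-3)=(p-k-2)/s(k+3)$.
\end{proof}

\begin{lemma}\label{lem:convex}
For $1\le k\le p-2$, we have $\mu_{k-1}-\mu_k\ge\mu_k-\mu_{k+1}$.
\end{lemma}

\begin{proof}
Let $q_1,q_2,\dots$ be the Gram--Schmidt orthonormalization of $x_1,x_2,\dots$. Then $\mu_{k-1}-\mu_k=\E[q_k^\top\Lambda q_k]$. Condition on $x_1,\dots,x_{k-1}$, and compress $\Lambda$ to the orthogonal complement of their span. This reduces the claim to the case $k=1$, for a positive definite covariance in dimension at least $3$.

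Write $q_1':=x_2/\|x_2\|=q_1\cos\vartheta+q_2\sin\vartheta$ with $\vartheta\in(0,\pi)$. Then
\[
 \frac{q_1'^\top\Lambda q_1'-q_1^\top\Lambda q_1}{\sin^2\vartheta}
 =q_2^\top\Lambda q_2-q_1^\top\Lambda q_1+2\cot\vartheta\ q_1^\top\Lambda q_2 .
\]
Both sides are integrable, since $\E|\cot\vartheta|<\infty$ in dimension at least $3$. The left side changes sign when $x_1$ and $x_2$ are exchanged, so it has mean zero. With $r:=x_2-(q_1^\top x_2)q_1$, we get
\[
 \E\big[q_1^\top\Lambda q_1-q_2^\top\Lambda q_2\big]=2\,\E\frac{(q_1^\top x_2)(q_1^\top\Lambda r)}{\|r\|^2}.
\]
Condition on $q_1$, and use coordinates on $q_1^\perp$ in which $r$ has diagonal covariance $\diag(\rho_i)$. Let $\zeta$ be the projection of $\Lambda q_1$ onto $q_1^\perp$. Then $q_1^\top\Lambda r=\sum_i\zeta_ir_i$ and $\E[q_1^\top x_2\mid r]=\sum_i\zeta_ir_i/\rho_i$. The cross terms vanish by symmetry of the signs of the $r_i$. So the conditional expectation is $2\sum_i(\zeta_i^2/\rho_i)\,\E[r_i^2/\|r\|^2]\ge0$.
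\end{proof}

\begin{lemma}\label{lem:CS}
For $p\ge n+3$, we have $V_p\le n\sqrt{(\mu_{n-1}-\mu_n)(\eta_n-\eta_{n-1})}$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the $2\times2$ Gram matrix of the components of $x_n$ and $x_{n+1}$ orthogonal to $x_1,\dots,x_{n-1}$. Then $b_{n-1}=\Gamma_{11}$ and $b_n=\det\Gamma/\Gamma_{11}$. The coefficient of $x_n$ in the projection of $x_{n+1}$ onto the span of $x_1,\dots,x_n$ is $\Gamma_{12}/\Gamma_{11}$. Since $V_p=\E\|c\|^2$, exchangeability gives $V_p=n\,\E(\Gamma_{12}/\Gamma_{11})^2$.

The law of $\Gamma$ is invariant under orthogonal conjugation. Let $a:=\tr\Gamma/2$ and $g:=\sqrt{\det\Gamma}$. Given $(a,g)$, averaging over a uniform angle shows that $\Gamma_{11}$, $\Gamma_{11}^{-1}$ and $\Gamma_{11}^{-2}$ have means $a$, $1/g$ and $a/g^3$. Using also $\Gamma_{12}^2=\Gamma_{11}(2a-\Gamma_{11})-g^2$, we find
\[
 \mu_{n-1}=\E a,\quad \mu_n=\E g,\quad \eta_{n-1}=\E\frac1g,\quad \eta_n=\E\frac a{g^2},\quad V_p=n\,\E\delta,
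\]
where $\delta:=a/g-1\ge0$. Thus $\mu_{n-1}-\mu_n=\E[\delta g]$ and $\eta_n-\eta_{n-1}=\E[\delta/g]$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{Analysis of the bias}

Write $s:=s_p=s(n)$, $D:=D_p$ and $m:=p-n$. Throughout, $D$ exceeds a large absolute constant. Put $u_j(k):=\lambda_j/(\lambda_j+s(k))$ and $D(k):=\sum_ju_j(k)(1-u_j(k))$, so that $D=D(n)\le\min\{n,m\}$. Differentiation gives
\[
 (\log s)'(k)=-\frac1{D(k)},\qquad D'(k)=\frac{\sum_j(1-2u_j)u_j(1-u_j)}{D(k)}\in[-1,1].
\]
So, for real $|i|\le D/2$,
\begin{equation}\label{eq:sexp}
 D(n+i)\ge D/2,\qquad s(n+i)=s\,\big(1-i/D+O(i^2/D^2)\big).
\end{equation}
Let $\Delta:=1/D-1/n\in[0,1/D]$. By Lemma~\ref{lem:sandwich} and \eqref{eq:sexp}, for integers $|i|\le2\sqrt D$,
\begin{equation}\label{eq:muexp}
 \text{both }\mu_{n+i}\text{ and }1/\eta_{n+i}\text{ are of the form } ns\,\big(1-i\Delta+O(1/D)\big).
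\end{equation}
The case $i=0$ is the claimed bound on $B_p$. Furthermore, $\E[(b-\mu_n)^2/b]=\mu_n(\mu_n\eta_n-1)$. By the Cauchy--Schwarz inequality, $\E|b-\mu_n|\le\mu_n\sqrt{\mu_n\eta_n-1}$, and hence
\begin{equation}\label{eq:bconc}
 \E|b-ns|=O(ns\,D^{-1/2}).
\end{equation}

\subsection{Analysis of the variance}

\paragraph{Upper bound.}
Take $i:=\lceil\sqrt D\rceil$. By Lemma~\ref{lem:convex}, $\mu_{n-1}-\mu_n\le(\mu_{n-i}-\mu_n)/i$. With \eqref{eq:muexp}, this gives
\[
 \mu_{n-1}/\mu_n\le1+\Delta+O(D^{-3/2}).
\]
The starred problem with $m$ observations has the same effective dimension $D$. So the same argument gives $\mu^*_{m-1}/\mu^*_m\le1+1/D-1/m+O(D^{-3/2})$. By Lemma~\ref{lem:dual},
\[
 \frac{\eta_n}{\eta_{n-1}}=\frac{\mu^*_{m-1}}{\mu^*_m}\cdot\frac{n(m-1)}{(n+1)(m-2)}\le1+\Delta+O(D^{-3/2}).
\]
Also $\mu_n\eta_{n-1}=1+O(1/D)$ by \eqref{eq:muexp}. Lemma~\ref{lem:CS} now yields $V_p\le n\Delta+O(nD^{-3/2})$, that is,
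\[
 1+V_p\le\frac nD\big(1+O(D^{-1/2})\big).
\]

\paragraph{Lower bound.}
Let $D^{-1/2}\le\epsilon\le D^{-1/4}$, $t:=\epsilon sD$ and $L:=\lceil D\rceil$. Append $L$ auxiliary variables, each of variance $t/L\le\epsilon s$, and mark the quantities for the enlarged problem with a plus sign.

The equation for $s^+$ says that $s^+=s(n-i)$, where $i:=t/(s^++t/L)$. Since $s^+>s$, we have $0<i\le\epsilon D$. By \eqref{eq:sexp}, $s^+=s(1+O(\epsilon))$, so $i=\epsilon D(1+O(\epsilon))$. Applying \eqref{eq:sexp} again,
\[
 s^+=s\,\big(1+\epsilon+O(\epsilon^2)\big),\qquad D^+\ge D(n-i)\ge D/2 .
\]
Thus \eqref{eq:muexp} and \eqref{eq:bconc} apply to the enlarged problem as well.

By \eqref{eq:append}, $b^+-b\le tY$, where $Y\ge0$ is the average of the $L$ squares and satisfies $\E[Y\mid c]=1+\|c\|^2$. Equivalently,
\begin{equation}\label{eq:Y}
 \frac DnY\ge\frac{b^+-b}{\epsilon ns}.
\end{equation}
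By \eqref{eq:muexp}, the right side has mean $1+O(\epsilon+1/(\epsilon D))$. The choice $\epsilon=D^{-1/2}$ gives
\[
 1+V_p\ge\frac nD\big(1-O(D^{-1/2})\big).
\]
This proves the bound on $1+V_p$. The bound on $R(p)$ follows from \eqref{eq:risk}.

\subsection{Analysis of the risk given the design}

Now take $\epsilon=D^{-1/4}$. By \eqref{eq:bconc}, the right side of \eqref{eq:Y} is within $O(\epsilon+D^{-1/2}/\epsilon)=O(D^{-1/4})$ of $1$ in $L^1$. So $\E(1-DY/n)_+=O(D^{-1/4})$. We also know that $\E[DY/n]=1+O(D^{-1/2})$. Since $|v-1|=(v-1)+2(1-v)_+$, it follows that $\E|DY/n-1|=O(D^{-1/4})$. Conditioning on $c$, we obtain
\begin{equation}\label{eq:cconc}
 \E\Big|1+\|c\|^2-\frac nD\Big|=O\Big(\frac nD\,D^{-1/4}\Big).
\end{equation}

It remains to treat each term of \eqref{eq:cond}. The first term is $\E[b\mid X]$, which is controlled by \eqref{eq:bconc}. Next, $1+\tr H_p=\E[1+\|c\|^2\mid X]$, which is controlled by \eqref{eq:cconc}. Finally, $c\sim\Normal(0,H_p)$ given $X$, so for each $j>p$ the variable $z_j^\top H_pz_j$ has the same law as $\|c\|^2$, and \eqref{eq:cconc} applies again. The triangle inequality gives $\E|\hat R(p)-\bar R(p)|=O\big(D^{-1/4}\bar R(p)\big)$. \qed

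\end{document}
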